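\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large\bf Compactons in hydrodynamic-type models\\ with spatial and temporal non-localities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

{\footnotesize {\bf Abstract.} Vladimirov found one pair of compactons in a hydrodynamic-type model with spatial non-locality and asked whether compactons exist when temporal non-locality is added. We prove that they do, and that they always combine compression with rarefaction. For a class of media with one relaxing process they exist at every relaxation time, for exactly one strength of relaxation, and move with the velocity of sound. We also construct them for an open set of oscillating kernels. In the purely spatial model, the known pair belongs to a continuous family of compactons, all of which are unstable.}

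\vspace{3mm}
\noindent{\bf PACS codes:} 02.30.Jr; 47.50.Cd; 83.10.Gr

\vspace{3mm}
\noindent{\bf Keywords:} compactons; structured media; fading memory; homoclinic loop

\section{Introduction}

The subject of this paper is traveling waves (TW) that disturb only a bounded part of a medium. The solitons of the Korteweg--de Vries equation are not of this kind, since they have exponential tails \cite{Dodd}. Rosenau and Hyman \cite{RH} observed that nonlinear dispersion removes the tails: their $K(m,n)$ equations
\[
u_t+(u^m)_x+(u^n)_{xxx}=0
\]
have solitary waves with compact support, called {\it compactons}. In the phase plane, a compacton is a homoclinic loop traversed in finite time.

Vladimirov \cite{V} found such waves in a hydrodynamic-type model with spatial non-locality. For a specially chosen dynamic equation of state (DES) he obtained two compression compactons with velocities $\pm\sqrt A$, where $A$ is a constant of the medium. He concluded that they do not form a one-parameter family, and gave arguments for their stability. He left open whether compactons exist when the DES contains both spatial and temporal non-localities. In that case the TW equation is not Hamiltonian, and the medium must retain no memory of the wave after its passage.

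The closest related results are as follows. A compacton-like regime on an inhomogeneous background was found in \cite{Vrel} for a relaxing medium driven by a mass force, the loop being located numerically. In \cite{VKZ} Melnikov's method gave approximate soliton-like solutions for a model with both non-localities, weak relaxation and a small mass force. Solitary waves in a spatial model with non-degenerate dispersion were studied in \cite{VMSS}. Phase portraits of a planar TW system of this type, including peakons and compactons, were studied in \cite{SL}. Compactons of changing sign are known for fifth-order dispersive equations, where they oscillate infinitely often near the edges \cite{Gal}. We know of no earlier answer to the question posed in \cite{V}.

Our main aim is to answer it, with no external force and no smallness assumption on the relaxation time. Memory turns out to exclude all compactons of one sign, whatever the local part of the DES. In their place there appear compactons consisting of a compression and a rarefaction. For the DES of \cite{V} with odd exponent we obtain necessary and sufficient conditions for existence, covering all kernels of unit mass in the class considered there.

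The paper is organized as follows. In section~2 we introduce the models. In section~3 we describe the compression compactons of the spatial model and prove their instability. Section~4 gives necessary conditions in the presence of memory. Sections~5 and~6 prove existence for relaxing and oscillating kernels. The last section discusses the results and what remains open.

\section{Non-local models and their traveling wave reduction}

Let $u$ be the velocity, $\rho$ the density, $p$ the excess pressure and $x$ the mass coordinate. Fix a background density $\rho_0>0$ and put
\[
r=\rho-\rho_0,\qquad w(r)=\frac1{\rho_0}-\frac1{\rho_0+r}.
\]
The balance equations $u_t+p_x=0$, $\rho_t+\rho^2u_x=0$ become
\begin{equation}\label{bal}
u_t+p_x=0,\qquad w_t+u_x=0 .
\end{equation}
Following \cite{V}, we close them either by the spatially non-local DES
\begin{equation}\label{spat}
p=f(r)+\kappa r^m+\sigma (r^m)_{xx},
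\end{equation}
or by the DES with both non-localities,
\begin{equation}\label{mem}
p=f(r)+\int_0^\infty K(z)\left[\kappa r^m+\sigma (r^m)_{xx}\right](t-z,x)\,dz .
\end{equation}
Here $m\ge2$ is an integer, $f$ is smooth for $r>-\rho_0$, and $f(0)=0$. The constants $\kappa,\sigma$ are positive, being moments of a Gaussian spatial kernel. In the notation of \cite{V}, $m=n+2$, and our $\sigma$ absorbs a factor $1/m$.

The kernel $K\not\equiv0$ satisfies
\begin{equation}\label{ker}
hK''+sK'+K=0,\qquad h,s>0 .
\end{equation}
This covers one or two relaxing processes ($s^2\ge4h$) and damped oscillations ($s^2<4h$). Applying $h\partial_t^2+s\partial_t+1$ to (\ref{mem}) gives the differential DES (19) of \cite{V}, with $g=r^m$. For compactly supported TW the two forms are equivalent. Indeed, the differential form says that the difference of the two sides of (\ref{mem}) solves a homogeneous linear ODE, and this difference vanishes ahead of the wave.

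We write $F(r)=f(r)+\kappa r^m$ and $c^2=\rho_0^2F'(0)$. For (\ref{spat}), and for (\ref{mem}) with $\int_0^\infty K=1$, the function $F$ is the equilibrium pressure and $c$ is the velocity of sound. The choice made in \cite{V} is
\begin{equation}\label{FV}
F(r)=A\,w(r)-\alpha_1r^{m-1}+\alpha_2r^m,\qquad A,\alpha_1,\alpha_2>0 .
\end{equation}

By a {\it compacton} we mean a non-zero solution in the sense of distributions for which $u$, $p$ and $r=R>-\rho_0$ are continuous, compactly supported functions of $\theta=t-x/D$, with $D\ne0$. Equations (\ref{bal}) then give $u=Dw(R)$ and $p=D^2w(R)$. Put
\[
G=R^m,\qquad \nu=\sigma/D^2,\qquad \Phi_D(r)=D^2w(r)-F(r).
\]
The two DES reduce, respectively, to
\begin{equation}\label{TWs}
\nu G''=\Phi_D(R)
\end{equation}
and
\begin{equation}\label{TWm}
K*(\kappa G+\nu G'')=\Phi_D(R)+\kappa G,
\end{equation}
where $K*G(\theta)=\int_0^\infty K(z)G(\theta-z)\,dz$. Throughout, $j\le\infty$ denotes the order of the zero of $\Phi_D$ at $r=0$. Thus $j=1$ unless $D^2=c^2$.

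\section{Compactons within the model with spatial non-locality}

Let us look for compression compactons, that is, those with $R\ge0$. By (\ref{TWs}), $G\in C^2$. Since $G\ge0$, we have $G'=0$ wherever $G=0$. Hence
\begin{equation}\label{quad}
\frac{\nu}{2}\,G'^2=V_D(R),\qquad V_D(R)=m\int_0^R\Phi_D(r)\,r^{m-1}dr .
\end{equation}
A positive multiple zero of $V_D$ is a stationary point of (\ref{TWs}) near which the equation is smooth, so the solution cannot reach it. Therefore the maximum $r_*$ of $R$ is a simple zero of $V_D$, and $V_D>0$ on $(0,r_*)$. Each hump, centered at $\theta=0$, is given by
\begin{equation}\label{hump}
|\theta|=\int_R^{r_*}\frac{m\,r^{m-1}\,dr}{\sqrt{2V_D(r)/\nu}} .
\end{equation}
As $V_D$ vanishes to order $m+j$, the integral converges at $R=0$ exactly when $j<m$. Conversely, under these conditions $G$, $G'$ and $G''$ vanish at the ends of the hump, so its extension by zero solves (\ref{TWs}). This proves the first sentence of the following theorem.

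\begin{theorem}\label{T1}
System (\ref{bal}), (\ref{spat}) has a compression compacton of velocity $D$ if and only if $j<m$ and $V_D$ is positive on an interval $(0,r_*)$ ending at a simple zero. In particular:

(a) if $F$ is increasing and convex on $r\ge0$ and $F'(0)>0$, such compactons exist exactly for $|D|>c$;

(b) for the function (\ref{FV}) they exist for every $|D|\ge\sqrt A$.
\end{theorem}

\begin{proof}
In case (a), $F/w=\rho_0(\rho_0+r)F(r)/r$ increases strictly from $c^2$ to $\infty$. So $\Phi_D<0$ on $r>0$ if $|D|\le c$. If $|D|>c$, then $j=1$, and $\Phi_D$ changes sign once on $r>0$, from plus to minus, and tends to $-\infty$. Hence $V_D$ has the required form. In case (b), $j<m$, and $\Phi_D/r^{m-1}$ is positive near zero and decreases strictly to $-\infty$. The same conclusion follows.
\end{proof}

For (\ref{FV}) and $D^2=A$, formula (\ref{hump}) gives the solution of \cite{V}:
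\begin{equation}\label{cos}
R_0=\frac{2m\,\alpha_1}{(2m-1)\,\alpha_2}\cos^2\frac{\sqrt\beta\,\theta}{2m},\qquad
\sqrt\beta\,|\theta|\le m\pi,\qquad \beta=\frac{\alpha_2}{\nu}.
\end{equation}
The other velocities were excluded there because the primitive of $r^m/(\rho_0+r)$ contains low powers of $r$ and a logarithm. With the constant of integration chosen as in (\ref{quad}), these terms add up to $O(r^{m+1})$. For $D^2>A$ the profile vanishes at its edges with exponent $2/(m-1)$, like the $K(m,m)$ compactons. It is as smooth as (\ref{cos}) when $m=2$, and less smooth when $m\ge3$.

Now let us address stability. For a non-degenerate model with $\sigma>0$, the instability of the background was obtained in \cite{VMSS} from the dispersion relation. Our background has no dispersion, but the same mechanism acts inside the support and gives a nonlinear statement.

\begin{theorem}\label{T2}
Let $(u_0,r_0)$ be the Cauchy data of a compacton of (\ref{bal}), (\ref{spat}), and let $r_0>0$ on a compact interval $J$. Fix any $T>0$, $M>1$ and $l\in\mathbb N$. There are functions $\chi\in C_0^\infty(J)$, arbitrarily small in $C^l$, such that no smooth solution on $[0,T]\times J$ with data $(u_0+\chi,r_0)$ satisfies
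\begin{equation}\label{bd}
M^{-1}\le r\le M,\qquad |r_x|\le M .
\end{equation}
\end{theorem}

\begin{proof}
Consider a solution satisfying (\ref{bd}). All constants below are independent of $\chi$. Since $w_{tt}=p_{xx}$, the function $z=\partial_x^i(w-w|_{t=0})$ satisfies
\[
z_{tt}=(az_{xx}+e)_{xx},\qquad z|_{t=0}=0,
\]
where $a=\sigma\,d(r^m)/dw$ lies between two positive constants. Apart from bounded terms, $e$ is a sum of products $\partial_x^{i_1}w_x\cdots\partial_x^{i_n}w_x$ with bounded coefficients and $i_1+\dots+i_n\le i$. By the Gagliardo--Nirenberg inequalities \cite{Nir}, the $L^2$ norm of such a product on an interval is at most $C\|w_x\|_\infty^{n-1}\|w_x\|_{H^i}$. Thus $\|e\|_{L^2}\le C(1+\|w\|_{H^{i+1}})$ at each time.

Take a rectangle $\Omega$ with base on $t=0$ and a cut-off function $\zeta$ vanishing near its other three sides. Multiplying the equation by $\zeta^4z$, integrating by parts and using Young's inequality, we get
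\[
\iint_\Omega\zeta^4\left(z_t^2+az_{xx}^2\right)\le C\iint_\Omega\left(z^2+z_x^2+e^2\right).
\]
So a bound for $w$ in $L^2_tH^{i+1}_x$ gives, on a smaller rectangle, bounds for $w$ in $L^2_tH^{i+2}_x$ and for $w_t$ in $L^2_tH^i_x$. The first bound, with $i=0$, is supplied by (\ref{bd}).

By induction $w$, $w_t$ and $w_{tt}=p_{xx}$ are bounded in every $L^2_tH^i_x$ on $[0,T/2]\times J'$, where $J'$ is a fixed interior subinterval. Hence $w_t|_{t=0}=-u_0'-\chi'$ is bounded in every $H^i(J')$. This fails for $\chi=N^{-l-1}\chi_0(x)\cos Nx$ with $\chi_0\in C_0^\infty(J)$, $\chi_0=1$ on $J'$ and $N$ large.
\end{proof}

\section{Restrictions imposed by temporal non-locality}

Let $R$ be a compacton solving (\ref{TWm}), and let $[a,b]$ be the smallest interval containing its support. Put $L=\kappa K+\nu K''$. Moving the derivatives onto the kernel, we obtain
\begin{equation}\label{volt}
\nu K(0)\,G'+I=\Phi_D(R)+\left[\kappa-\nu K'(0)\right]G,\qquad I=L*G .
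\end{equation}
In particular $G\in C^1$ if $K(0)\ne0$. For $\theta>b$ this equation says that $\int_a^bL(\theta-\vartheta)G(\vartheta)\,d\vartheta=0$. By (\ref{ker}), $L$ extends analytically to the whole axis, so this integral vanishes for all $\theta$. Consequently the memory term can be computed from either edge:
\begin{equation}\label{two}
I(\theta)=\int_a^\theta L(\theta-\vartheta)G(\vartheta)\,d\vartheta
=-\int_\theta^bL(\theta-\vartheta)G(\vartheta)\,d\vartheta .
\end{equation}

We shall also use the two-sided Laplace transform of (\ref{TWm}):
\begin{equation}\label{lap}
\frac{n_0+n_1\lambda}{P(\lambda)}\,(\kappa+\nu\lambda^2)\,\widehat G=\widehat{\Phi_D(R)}+\kappa\widehat G,
\qquad P(\lambda)=h\lambda^2+s\lambda+1 .
\end{equation}
The fraction is the transform of $K$ on $z\ge0$, and $n_1=hK(0)$. The other transforms are entire functions.

\begin{theorem}\label{T3}
For any $f$ and any kernel (\ref{ker}), a compacton of (\ref{bal}), (\ref{mem}) has the following properties.

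(a) $R$ takes both positive and negative values.

(b) If $K(0)\ne0$, then $j<m$ and $m-j$ is odd. If $K(0)=0$, then $j\ge m$.

(c) If $s^2\ge4h$, then $m$ is odd.
\end{theorem}

\begin{proof}
(a) Suppose that $R$ keeps one sign. For $0<\eta\le\max|G|$, let $\theta_1$ and $\theta_2$ be the first and the last point at which $|G|=\eta$. The right-hand side of (\ref{volt}) has the same value at both points. By (\ref{two}),
\begin{equation}\label{diff}
\nu K(0)\left[G'(\theta_1)-G'(\theta_2)\right]
+\int_a^{\theta_1}L(\theta_1-\vartheta)G\,d\vartheta
+\int_{\theta_2}^bL(\theta_2-\vartheta)G\,d\vartheta=0 .
\end{equation}
This relation is linear in $G$, so we may assume $G\ge0$.

If $K(0)=0$, the first term is absent, and $L(0)=-\nu sK'(0)/h\ne0$. As $\eta\to0$ we have $\theta_1\to a$ and $\theta_2\to b$. Both integrals then have the strict sign of $L(0)$, which is impossible.

If $K(0)\ne0$, then $G'(\theta_2)\le0$ and (\ref{diff}) give $G'(\theta_1)\le C\eta$. The function $\bar G(\theta)=\max_{[a,\theta]}G$ is Lipschitz. Wherever $\bar G'>0$, the point $\theta$ is the first at which $G$ reaches the level $\bar G(\theta)$, and $\bar G'=G'$ there. So $\bar G'\le C\bar G$ almost everywhere, and $G\equiv0$ by Gronwall's lemma.

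(b) Fix one of the edges, and now let $\bar G(\theta)$ be the maximum of $|G|$ between that edge and $\theta$. By (\ref{volt}) and (\ref{two}),
\[
\nu K(0)\,G'=\Phi_D(R)+O(\bar G).
\]
If $K(0)=0$, we evaluate this at points approaching the edge at which $|G|=\bar G$, and get $j\ge m$.

Let $K(0)\ne0$, and suppose that $j\ge m$ or that $m-j$ is even. Then $r^m\Phi_D(r)$ is $O(r^{2m})$ or keeps one sign near $r=0$. In either case, near one of the two edges the inward derivative of $G^2$ is at most $C\bar G^2$. By Gronwall's lemma $G$ vanishes near that edge, contrary to the choice of $[a,b]$.

(c) The fraction in (\ref{lap}) has a real pole, at which $\widehat G$ must vanish. Hence $G=R^m$ changes sign.
\end{proof}

\section{Compactons within the model with one relaxing process}

Now let us take $K(z)=\tau^{-1}e^{-z/\tau}$. We fix $F$, $\sigma$ and $\tau$ and regard $\kappa$ as a parameter, so that $f=F-\kappa r^m$. Thus $\kappa$ measures the relaxing part of a given equilibrium pressure. By Theorem~\ref{T3}, a compacton can exist only if
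\begin{equation}\label{nec}
\begin{gathered}
m\text{ is odd},\qquad D^2=c^2>0,\\
\Phi_c(r)=\alpha r^j+O(r^{j+1}),\qquad \alpha\ne0,\qquad j\text{ is even},\qquad j<m .
\end{gathered}
\end{equation}
For $m=3$ the second line is the generic condition $\Phi_c''(0)\ne0$.

Put $\psi=K*G$, so that $G=\psi+\tau\psi'$. Equation (\ref{TWm}) takes the form
\begin{equation}\label{ode}
\psi''=k\psi'+\phi(\psi+\tau\psi'),\qquad k=\frac{\kappa\tau}{\nu},\qquad
\phi(G)=\frac{\Phi_c(G^{1/m})}{\nu}.
\end{equation}
Behind a compacton $\psi=Ce^{-\theta/\tau}$, and (\ref{ode}) forces $C=0$. So compactons correspond exactly to the non-zero compactly supported $C^2$ solutions of (\ref{ode}) with $G>-\rho_0^m$. In the plane $(\psi,y)$, $y=\psi'$, such a solution consists of {\it loops}, that is, trajectories which leave the origin and first return to it after a finite time.

\begin{theorem}\label{T4}
(a) For any $F$ and $\tau>0$, compactons exist for at most one value of $\kappa$. They are sums of non-overlapping translates of a single profile, which changes sign exactly once.

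(b) Let (\ref{nec}) hold with $\alpha>0$. Assume that $\Phi_c$ has exactly one positive zero, that this zero is simple, that $F$ is bounded below, and that $\liminf_{r\to\infty}F(r)/r^m>0$. Then for every $\tau>0$ such a value $\kappa_*(\tau)>0$ exists. The profile is a compression followed by a rarefaction.
\end{theorem}

For example, (b) applies to $m=3$, $\rho_0=1$ and the increasing function $F=r-2r^2+2r^3$, for which $\Phi_c=r^2(1-2r^2)/(1+r)$.

\begin{proof}
In (a) we may also assume $\alpha>0$, replacing $\psi$ and $\phi(G)$ by $-\psi$ and $-\phi(-G)$ if necessary. With $q=j/m\in(0,1)$ we then have
\[
\phi(G)\sim(\alpha/\nu)|G|^q,\qquad \phi'(G)=O(|G|^{q-1})\qquad (G\to0).
\]
We allow all $k\ge0$. Along the solutions of (\ref{ode}),
\begin{equation}\label{Gp}
G'=(1+k\tau)\,y+\tau\phi(G).
\end{equation}
The vector field fails to be Lipschitz only on the line $G=0$. Off the origin this line is crossed transversally. Taking $G$ as the independent variable there gives an equation for $\psi$ that is continuous in $G$ and Lipschitz in $\psi$. Hence uniqueness and continuous dependence hold everywhere except at the origin.

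\smallskip
{\it Step 1. The two separatrices.} The outgoing trajectories, and the incoming ones after reversal of time, solve
\begin{equation}\label{pm}
\psi'=y,\qquad y'=H_\pm(\psi,y)=\pm ky+\phi(\psi\pm\tau y)
\end{equation}
with the upper and the lower sign, respectively. Suppose a solution of (\ref{pm}) leaves the origin at $\theta=0$. Since $\phi\ge0$ near zero, $e^{\mp k\theta}y$ is initially non-decreasing. Hence $y>0$ and $0\le\psi\le\theta e^{k\theta}y$ for small $\theta>0$. So the solution starts in the sector $0\le\psi\le\tau y/2$.

In this sector, for small $y$, we have $H_\pm\ge C^{-1}y^q$ and $|\partial_\psi H_\pm|\le Cy^{q-1}$. Therefore the right-hand side of
\begin{equation}\label{inv}
\frac{d\psi}{dy}=\frac{y}{H_\pm(\psi,y)}
\end{equation}
is $O(y^{1-q})$, and its Lipschitz constant in $\psi$ is $O(y^{-q})$, which is integrable. By the contraction principle, (\ref{inv}) has exactly one solution in the sector on a short interval $[0,y_0]$, and this solution depends continuously on $k$. The time $\int_0^{y_0}dy/H_\pm$ is finite.

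Thus for each sign exactly one trajectory leaves the origin in finite time. We continue it as a graph $y=Y_\pm(\psi)>0$ over a maximal interval $0<\psi<X_\pm(k)$. On this interval $(Y_\pm^2/2)'=H_\pm(\psi,Y_\pm)$.

\smallskip
{\it Step 2. The shape of a loop.} By uniqueness, a loop is a Jordan curve. Its winding number about a point $(\psi_1,0)$ not on it equals minus the number of upward crossings of the level $\psi_1$ by $\psi(\theta)$. So there is at most one such crossing.

By Step~1, $\psi$ starts by increasing from zero and ends by decreasing to zero. Its interior critical points are non-degenerate, because a loop contains no stationary point other than the origin. If there were a first local minimum, with value $\psi_2$, the levels just above $\max(\psi_2,0)$ would be crossed upwards twice. Hence $\psi$ is positive and has a single critical point. It follows that a loop exists if and only if both graphs end at the same point $(X,0)$ with $\phi(X)<0$, and the loop is then unique.

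On the upper arc $G>0$. On the lower arc $G'<0$ at every zero of $G$, by (\ref{Gp}), and $G<0$ near the end, by Step~1. So $G$ changes sign exactly once, from plus to minus.

\smallskip
{\it Step 3. Comparison.} Here we use the idea of rotated vector fields \cite{Duff}. Let $H_1$ and $H_2$ be two functions of the form (\ref{pm}) with $H_1<H_2$ for $\psi,y>0$. The difference $\psi_1(y)-\psi_2(y)$ of the corresponding solutions of (\ref{inv}) satisfies a linear equation with an integrable coefficient and a positive source. It is therefore positive, so $Y_1<Y_2$ near the origin. The graphs cannot meet in $y>0$, since $Y_1'<Y_2'$ at any meeting point.

Nor can they end at the same point $(X,0)$ with $\phi(X)<0$. Near such a point (\ref{inv}) would again give $\psi_1(y)>\psi_2(y)$, which there means $Y_1>Y_2$. Hence, if both graphs end at non-stationary points of the axis, then $X_1<X_2$.

The function $H_+$ increases with $k$, while $H_-$ decreases. Loops for two values $k_1<k_2$ would thus give both $X(k_1)<X(k_2)$ and $X(k_2)<X(k_1)$. This proves (a).

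\smallskip
{\it Step 4. Continuity of $X_\pm$.} Under the assumptions of (b), $\Phi_c\to-\infty$ as $r\to-\rho_0$. So $\phi$ has a zero $G_-\in(-\rho_0^m,0)$. We redefine $\phi$ to the left of $G_-$ so that it is bounded and $C^1$ on the negative half-axis. Then $\phi$ is defined on $\mathbb R$, has a single positive zero $G_1$, and for some $\beta>0$
\begin{equation}\label{H}
\phi'(G_1)<0,\qquad \phi(G)\le-\beta G+o(|G|)\quad (|G|\to\infty).
\end{equation}
Only these properties and the behavior at zero are used to construct the loop.

Since $H_\pm\le C(1+\psi+y)$, the graphs stay bounded over bounded intervals. So either $X_\pm=\infty$, or the graph ends at $(X_\pm,0)$ with $\phi(X_\pm)\le0$. Thus $X_\pm(k)\in[G_1,\infty]$. Continuous dependence shows that $X_\pm$ is continuous where it is infinite. It is also continuous where $G_1<X_\pm<\infty$, because the axis is then crossed transversally.

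Suppose that $X_\pm=G_1$. The trajectory then tends to the stationary point $(G_1,0)$ without winding around it. The Jacobi matrix there has determinant $-\phi'(G_1)>0$ and trace $\pm[k+\tau\phi'(G_1)]$, so the point must be a stable node. It has arbitrarily small neighborhoods that remain positively invariant for nearby $k$, which gives continuity in this case too. As the two traces have opposite signs, $X_+=X_-=G_1$ is impossible.

The case $X_+=X_-=\infty$ is also impossible. Choose a sign for which $\pm(k-\beta\tau)\le0$. By (\ref{H}), $H_\pm\le-\beta\psi+o(\psi+y)$. Far from the origin in the first quadrant, the angular velocity $(\psi H_\pm-y^2)/(\psi^2+y^2)$ is therefore below a negative constant. Escape to infinity takes infinite time, so it cannot occur within the quadrant. Hence $X_\pm<\infty$ for this sign.

\smallskip
{\it Step 5. Existence.} Let $V(G)=\int_0^G\phi$, and let $X_0$ be its unique positive zero. For $k=0$ the solutions of (\ref{pm}) satisfy
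\[
\frac{d}{d\theta}\left[V(\psi\pm\tau y)-\frac{y^2}2\right]=\pm\tau\,\phi(\psi\pm\tau y)^2 .
\]
Thus $V(\psi+\tau y)>0$ along the graph $Y_+$, including its right end point. Likewise $V(X_-)<0$ if $X_-$ is finite. Hence $X_+(0)<X_0<X_-(0)$.

For $k\ge\beta\tau$, Steps~3 and~4 give $X_-(k)\le X_-(\beta\tau)<\infty$. On the other hand, $X_+(k)\to\infty$ as $k\to\infty$. To see this, fix a point $(\psi_1,y_1)$ on the graph $Y_+$ for $k=0$. For $k>0$ the graph passes above this point. For large $k$ we have $H_+>0$ on any given segment $y=y_1$, $\psi_1\le\psi\le\psi_2$, so the graph stays above that segment.

By continuity, $X_+(k_*)=X_-(k_*)$ for some $k_*>0$. By Step~4 the common value lies in $(G_1,\infty)$, so we have a loop. At a point of this loop with $G=G_-$ we would have $y<0$, and so $G'<0$ by (\ref{Gp}). Then $G$ could never return to zero. Hence $G>G_-$ on the loop. It therefore solves the original equation, and the density is positive.
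\end{proof}

For the DES of \cite{V} with odd $m$, these arguments settle the question for all kernels of unit mass.

\begin{theorem}\label{T5}
Let $F$ be given by (\ref{FV}) with $m$ odd, and let $K$ satisfy (\ref{ker}) and $\int_0^\infty K=1$. There are functions $\kappa_*(\tau)\in(0,\alpha_2)$ and $\alpha_*(\tau)>0$ of $\tau>0$, independent of $\alpha_1$, such that a compacton of velocity $D$ exists if and only if, for some $\tau>0$,
\[
K(z)=\tau^{-1}e^{-z/\tau},\qquad D^2=A,\qquad \kappa=\kappa_*(\tau),\qquad \alpha_1<\alpha_*(\tau).
\]
As $\tau\to0$, we have $\alpha_*\to\infty$, the suitably centered profile tends uniformly to (\ref{cos}), and
\begin{equation}\label{lim}
\kappa_*(\tau)\to\frac{3m-2}{m(4m-3)}\,\alpha_2 .
\end{equation}
\end{theorem}

\begin{proof}
Here $j=1$ if $D^2\ne A$, and $j=m-1$ if $D^2=A$. By Theorem~\ref{T3}(b), a compacton requires $K(0)\ne0$ and $D^2=A$. Then (\ref{lap}) reads
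\[
\alpha_1P(\lambda)\,\widehat{R^{m-1}}=
\left[(n_0+n_1\lambda)(\kappa+\nu\lambda^2)+(\alpha_2-\kappa)P(\lambda)\right]\widehat G .
\]
The bracket is a cubic polynomial, so it has a real root $\lambda_0$. Since $R^{m-1}\ge0$, its transform is positive at $\lambda_0$. Hence $P(\lambda_0)=0$, and then $n_0+n_1\lambda_0=0$. One pole of the transform of $K$ cancels, so $K$ is a single exponential.

Now $\phi(G)=(\alpha_1/\nu)|G|^q-\beta G$, with $q=1-1/m$ and $\beta=\alpha_2/\nu$. This function satisfies (\ref{H}) on the whole axis without modification. By Steps~1--5 there is a loop for exactly one $k=k_*>0$. If $k\ge\beta\tau$, then $H_+>H_-$ for $\psi,y>0$, and Step~3 excludes a loop. So $k_*<\beta\tau$, that is, $\kappa_*<\alpha_2$.

Equation (\ref{ode}) is invariant under $\alpha_1\to\delta\alpha_1$, $\psi\to\delta^m\psi$ for $\delta>0$. So $k_*$ does not depend on $\alpha_1$, and $R$ is proportional to $\alpha_1$. The requirement $R>-\rho_0$ thus takes the form $\alpha_1<\alpha_*(\tau)$.

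Let $\tau\to0$, so that $k_*\to0$. Put $M=\max Y_+$. For $\tau\le1$ and $0\le\psi\le X$,
\[
0\le\tfrac12Y_+^2\le(\alpha_1/\nu)\left(\psi^{q+1}+M^q\psi\right)-\tfrac12\beta\psi^2 .
\]
Since $q<1$, this bounds $M$ and $X$ uniformly. Then $Y_-$ is bounded too, because $H_-\le C(1+y)$. Consequently $Y_\pm^2/2-V(\psi)\to0$ uniformly on $[0,X]$, and $X\to X_0$.

Place the maximum of $\psi$ at $\theta=0$, and put $\psi_0=R_0^m$. By continuous dependence, $(\psi,\psi')\to(\psi_0,\psi_0')$ on compact subsets of the interior of the support of $\psi_0$. Outside such subsets $\psi$ is small by monotonicity, and $\psi'$ is small because $Y_\pm^2/2-V\to0$. So $R\to R_0$ uniformly. In particular $\min R\to0$, which gives $\alpha_*\to\infty$.

Finally, multiply (\ref{ode}) by $G'=\psi'+\tau\psi''$ and integrate. This gives $\tau\int\psi''^2=k_*\int\psi'^2$, that is,
\[
\kappa_*=\nu\int\psi''^2\,d\theta\Big/\int\psi'^2\,d\theta .
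\]
The denominator equals $\int_0^X(Y_++Y_-)\,d\psi$, so it tends to $\int\psi_0'^2$. The integral in the numerator equals $\int\psi''\phi(G)\,d\theta$. On the two end pieces where $\psi$ is small, $\psi''$ is bounded, $\phi\ge0$, and $\int\phi\,d\theta$ is the small increment of $\psi'-k_*\psi$. So this integral tends to $\int\psi_0''^2$. Wallis' recursion for the integrals of powers of the cosine gives
\[
\int\psi_0''^2\Big/\int\psi_0'^2=\beta\,\frac{3m-2}{m(4m-3)},
\]
and (\ref{lim}) follows.
\end{proof}

\section{Compactons within the model with an oscillating kernel}

The restriction to a single exponential in Theorem~\ref{T5} is a property of the function (\ref{FV}). To show this, let us consider the oscillating kernels of \cite{V},
\begin{equation}\label{osc}
K(z)=e^{-z/\tau_1}\sin(z/\tau_2+\gamma),\qquad \tau_1,\tau_2>0 .
\end{equation}

\begin{theorem}\label{T6}
For each odd $m\ge3$ there is $\varepsilon>0$ with the following property. If $\tau_2/\tau_1+|\gamma-\pi/2|<\varepsilon$, then for all $\kappa,\sigma>0$ there is a rational function $f$, smooth for $r>-\rho_0$, such that (\ref{bal}), (\ref{mem}), (\ref{osc}) has a compacton.
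\end{theorem}

\begin{proof}
Take $D^2=\sigma/(4\kappa\tau_2^2)$, measure $\theta$ in units of $2\tau_2$, and put $\mu=2\tau_2/\tau_1$. The operator $G\mapsto K*(G+G'')$ has the symbol $Q/P$, where now
\[
P=(\lambda+\mu)^2+4,\qquad Q=(1+\lambda^2)\left[(\lambda+\mu)\sin\gamma+2\cos\gamma\right].
\]
It suffices to find a non-zero compactly supported $\psi\in C^3$ with
\begin{equation}\label{third}
Q(\partial_\theta)\psi=\phi(G),\qquad G=P(\partial_\theta)\psi,
\end{equation}
where $\phi(r^m)$ is a rational function without real poles. Indeed, $R=(\delta G)^{1/m}$ is then a compacton for $f=D^2w-2\tau_2\kappa\,\delta\,\phi(r^m/\delta)$, provided $\delta>0$ is so small that $R>-\rho_0$.

We start from $\mu=0$, $\gamma=\pi/2$ and $\phi_0=1-2G^2$. In this case (\ref{third}) has the solution
\[
\psi=\tfrac13\sin\theta-\tfrac16\sin2\theta,\qquad G=\sin\theta .
\]
It passes through the origin of the space $(\psi,\psi',G)$ at $\theta=0$ and $\theta=2\pi$, in the direction $(0,0,1)$. It cannot yet be extended by zero, because $\phi_0(0)\ne0$.

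Adding a small multiple of a polynomial $\Pi(G)$ to $\phi_0$ leads to the variational equation
\[
\chi'''+\chi'+4\sin\theta\,(\chi''+4\chi)=\Pi(\sin\theta),\qquad \chi(0)=\chi'(0)=\chi''(0)=0 .
\]
We claim that the vectors $(\chi(2\pi),\chi'(2\pi))$ span $\mathbb R^2$ as $\Pi$ varies. Otherwise Green's formula gives a non-zero solution of the adjoint equation
\[
\zeta'''+\zeta'=4(\partial_\theta^2+4)(\zeta\sin\theta),\qquad \zeta(2\pi)=0,
\]
with $\int_0^{2\pi}\zeta\,\Pi(\sin\theta)\,d\theta=0$ for every $\Pi$. By the Weierstrass theorem, $\zeta$ is then odd about $\pi/2$ on $(0,\pi)$. The left side of the adjoint equation is even about this point and the right side is odd, so both vanish. Hence $\zeta=C\cos\theta$ on $(0,\pi)$, and everywhere by analyticity. The condition $\zeta(2\pi)=0$ gives $C=0$, which proves the claim.

Choose $\Pi_1,\Pi_2$ giving independent vectors. For small $b=(b_1,b_2)$ and $0\le\eta\le1$ put
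\[
\phi(G)=\frac{|G|^{2/m}}{|G|^{2/m}+\eta}\left[1-2G^2+b_1\Pi_1(G)+b_2\Pi_2(G)\right],
\]
where the fraction is $1$ when $\eta=0$. With $Z=(\psi,\psi')$, equation (\ref{third}) becomes
\[
Z'=B(Z,G),\qquad \sin\gamma\;G'=\phi(G)+\ell(Z,G).
\]
Here $B$ and $\ell$ are linear and depend continuously on $(\mu,\gamma)$, and $\ell=3\psi'$ at $(\mu,\gamma)=(0,\pi/2)$.

For small $|G|$ we have $\phi\ge|G|^{2/m}/4$, uniformly in the parameters. So in the cone $|Z|\le|G|$ the derivative $dZ/dG$ is $O(|G|^{1-2/m})$, with integrable Lipschitz constant $O(|G|^{-2/m})$ in $Z$. As in Step~1 above, there is a trajectory leaving the origin into $G>0$ and one entering it from $G<0$, both in finite time. By dominated convergence they depend continuously on $(b,\eta,\mu,\gamma)$, including at $\eta=0$.

Follow the first forwards and the second backwards until they meet the plane $G=0$ near $Z=(0,-2/3)$, the point of the unperturbed solution at $\theta=\pi$. Away from this plane the field depends smoothly on the parameters. Near the meeting point $G'\le-1/2$, so $G$ can again serve as the independent variable. Hence the difference $\Delta(b;\eta,\mu,\gamma)\in\mathbb R^2$ of the two intersection points is continuous near $(0;0,0,\pi/2)$, for $\eta\ge0$.

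At $\eta=\mu=0$, $\gamma=\pi/2$, the map $b\mapsto\Delta$ is smooth and vanishes at $b=0$. A vector lies in the kernel of its derivative exactly when the forward and backward variations differ at $\theta=\pi$ by a vector tangent to the trajectory. Their difference solves the homogeneous variational equation, so this is equivalent to tangency at $\theta=2\pi$, that is, to $\chi(2\pi)=\chi'(2\pi)=0$. By the choice of $\Pi_1,\Pi_2$, the derivative is invertible.

Thus $\Delta$ has Brouwer degree $\pm1$ on a small disc about $b=0$, and it keeps a zero there for all small $\eta$, $\mu$ and $|\gamma-\pi/2|$. At such a zero the two trajectories join. For $\eta>0$ the function $\phi$ is continuous and $\phi(0)=0$, so extension by zero gives the required solution of (\ref{third}).
\end{proof}

\section{Discussion}

We have shown that hydrodynamic-type models with both spatial and temporal non-localities possess compactons in the absence of external forces, and that all of them change sign. With one relaxing process, their velocity and the strength of relaxation are uniquely determined. For odd $m$ the pair found in \cite{V} lies on two branches: one parametrized by the velocity in the spatial model, and one parametrized by the relaxation time. For $m=3$ the second branch starts at $\kappa=7\alpha_2/27$.

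Like other compactons, these waves are generalized solutions. For those of section~5, $R^m$ is continuously differentiable. By (\ref{Gp}), $R$ vanishes at the edges with exponent $1/(m-j)$, which equals $1$ for the DES (\ref{FV}). At the interior zero $R$ has a vertical tangent, with exponent $1/m$.

Several questions remain open. For general $f$ we have only necessary conditions when the kernel contains two relaxing processes, or when it oscillates and $m$ is even. In Theorem~\ref{T6} the function $f$ depends on the kernel. We have not studied collisions, and we make no claim about the stability of the sign-changing waves. Theorem~\ref{T2} shows that the compression compactons of the spatial model are unstable when $\sigma>0$. Stable ones should therefore be sought for kernels giving $\sigma<0$, such as those introduced in \cite{VMSS}.

\begin{thebibliography}{99}

\bibitem{Dodd} R.K. Dodd, J.C. Eilbeck, J.D. Gibbon and H.C. Morris, {\it Solitons and Nonlinear Wave Equations}, Academic Press, London, 1984.

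\bibitem{RH} P. Rosenau and J.M. Hyman, Phys. Rev. Lett. 70 (1993) 564.

\bibitem{V} V. Vladimirov, {\it Compacton-like solutions to some nonlocal hydrodynamic-type model}, arXiv:0804.2022.

\bibitem{Vrel} V.A. Vladimirov, {\it Compacton-like solutions of the hydrodynamic system describing relaxing media}, arXiv:0710.1191.

\bibitem{VKZ} V.A. Vladimirov, E.V. Kutafina and B. Zorychta, J. Phys. A 45 (2012) 085210; arXiv:1104.5217.

\bibitem{VMSS} V. Vladimirov, Cz. M\c{a}czka, A. Sergyeyev and S. Skurativskyi, {\it Stability and dynamical features of solitary wave solutions for a hydrodynamic-type system taking into account non-local effects}, arXiv:1207.6198.

\bibitem{SL} J. Shi and J. Li, Abstr. Appl. Anal. 2014, Article ID 893279.

\bibitem{Gal} V.A. Galaktionov, {\it Nonlinear dispersion equations: smooth deformations, compactons, and extensions to higher orders}, arXiv:0902.0275.

\bibitem{Nir} L. Nirenberg, Ann. Scuola Norm. Sup. Pisa 13 (1959) 115.

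\bibitem{Duff} G.F.D. Duff, Ann. of Math. 57 (1953) 15.

\end{thebibliography}

\end{document}
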